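\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conformal hulls]{The conformal hull of a $C_2$--cofinite M\"obius vertex algebra and non-conformal logarithmic vertex algebras}
\author{Claude}
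\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Wang constructed logarithmic vertex algebras without a conformal vector as kernels of screening operators in lattice vertex algebras. We show that an embedding into a conformal vertex algebra exists in general. Every self-dual, $C_2$--cofinite M\"obius vertex algebra $V$ of CFT type is a subalgebra of a canonical simple, self-dual, $C_2$--cofinite vertex operator algebra $H$. As a $V$--module, $H$ has finite length and its socle is $V$.

We first prove that the finitely generated $V$--modules form a finite braided tensor category with an action of $SL(2)$. This action singles out $H$ inside the injective hull of $V$. The conformal vector is then obtained from a deformation of the vacuum trace on the Tate curve.
\end{abstract}
\maketitle

\section{Introduction}

The theory of $C_2$--cofinite, non-rational vertex algebras, also known as logarithmic vertex algebras, has been developed for algebras with a conformal vector. The Virasoro algebra enters the modular invariance of trace functions (cf. \cite{Zhu}, \cite{Mi}) and the recent theorem of McRae that the modules form a modular tensor category \cite{McR}.

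Adamovi\'c and Wang \cite{AW} discovered that there are also non-conformal logarithmic vertex algebras. Their first example is a simple, $C_2$--cofinite subalgebra $\overline F$ of the $bc$ system, which arises from $\mathfrak{osp}(1|2)$ at the critical level. For each $p\ge2$ they also constructed a non-conformal partner
$$\mathcal W^{(p)}_{new}=\mathrm{Ker}_{V_{\Z\gamma}}\widetilde Q_{new}$$
of the triplet algebra $\mathcal W^{(p)}$. Algebras of this kind appear as fibres of vertex algebras with a large centre (cf. \cite{FL}). In these examples conformal symmetry is recovered in a small extension: the lattice vertex algebra $V_{\Z\gamma}$ has length two over $\mathcal W^{(p)}_{new}$.

It is natural to ask whether this always happens, or whether some $C_2$--cofinite vertex algebras are unrelated to any conformal field theory. This is a form of the quantum Noether problem, which asks for a local field generating translations (cf. \cite{BDL}). M\"obius symmetry alone does not provide such a field (cf. \cite{Ko}). We answer the question under the usual hypotheses of the theory, with the Virasoro algebra replaced by $\mathfrak{sl}(2)$. The definitions are recalled in Section \ref{prelim}.

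\begin{theorem}\label{main}
Let $V$ be a self-dual, $C_2$--cofinite M\"obius vertex algebra of CFT type. There is a vertex algebra $H\supset V$, canonically associated to $V$, such that:
\begin{itemize}
\item[(1)] $H$ is simple and $C_2$--cofinite.
\item[(2)] As a $V$--module, $H$ has finite length and its socle is $V$.
\item[(3)] $H$ has a conformal vector for which it is a self-dual vertex operator algebra of CFT type, with weights in $\frac12\Z_{\ge0}$.
\end{itemize}
\end{theorem}

We call $H$ the \emph{conformal hull} of $V$. No free field realization of $V$ is assumed, and $V$ need not contain any Virasoro vector. The proof has four steps.
\begin{itemize}
\item The finitely generated $V$--modules form a finite braided tensor category with an action of $SL(2)$ (cf. Theorem \ref{rigid}). Growth estimates replace the usual arguments with $L(0)$.
\item This action defines a valuation on graded modules. The valuation determines $H$ and gives a vanishing theorem for $\Ext$ groups with values in $H$ (cf. Theorem \ref{vanishing}).
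\item The derivation $D$ of $H$ is the zero mode of a vector (cf. Theorem \ref{noether}). The obstructions lie in two of the $\Ext$ groups which vanish.
\item This vector can be corrected to a conformal vector (cf. Theorem \ref{virasoro}).
\end{itemize}

The model for $H$ is the lattice vertex algebra, regarded as a commutative algebra in the category of triplet modules (cf. \cite{CLR}). We rely on the tensor product theory of \cite{HLZ}, \cite{Hu} and on the theorem of Coulembier, Stroi\'nski and Zorman on simple algebras \cite{CSZ}. For vertex operator algebras, rigidity is proved in \cite{McR}, and corrections of the conformal vector like the one in our last step appear in \cite{WY} and \cite{ZC}. Since we have no Virasoro vector to start from, we give separate proofs of both.

We treat only even vertex algebras. We do not claim that the conformal grading of $H$ extends the given grading of $V$.

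\section{M\"obius vertex algebras and the algebras $\mathcal W^{(p)}_{new}$}\label{prelim}

\subsection{Definitions}
We write $Y(a,z)=\sum a_nz^{-n-1}$ and $Da=a_{-2}\vac$. A \emph{M\"obius vertex algebra of CFT type} is a vertex algebra $V=\bigoplus_{n\in\Z_{\ge0}}V_n$, with $V_0=\C\vac$ and $\dim V_n<\infty$, together with an action of $\mathfrak{sl}(2)$ by operators $L(-1)=D$, $L(0)$, $L(1)$. Here $L(0)$ is the grading operator and
\begin{equation}\label{mob}
[L(j),Y(a,z)]=\sum_{k=0}^{j+1}\binom{j+1}{k}z^{j+1-k}\,Y(L(k-1)a,z),\qquad j=0,\pm1 .
\end{equation}
It is \emph{self-dual} if it has a non-degenerate invariant bilinear form. Then $V$ is an irreducible module over itself, and $V=\mathrm{Ker}\,L(1)+DV$.

By a module we mean a weak module. A \emph{graded module} has a $\C$--grading for which $a_n$ has degree $\wt a-n-1$. We denote by $M[j]$ the module $M$ with all degrees raised by $j$, and by $M_{\le x}$ the sum of the components whose degree has real part at most $x$. The contragredient module is $M'$. A \emph{M\"obius module} is a module with an action of $\mathfrak{sl}(2)$ satisfying (\ref{mob}). Without a conformal vector, the grading and the $\mathfrak{sl}(2)$--action are additional structures on a module.

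\subsection{The motivating example}
We use the notation of \cite{AW}. Thus $\langle\gamma,\gamma\rangle=2p$, $Q=e^\gamma_0$, $\Omega=\exp e^\gamma_1$ and $\mathcal W^{(p)}_{new}=\Omega\,\mathcal W^{(p)}\subset V_{\Z\gamma}$.

\begin{prop} We have:
\begin{itemize}
\item[(1)] $\mathcal W^{(p)}_{new}$ satisfies the hypotheses of Theorem \ref{main}.
\item[(2)] As a $\mathcal W^{(p)}_{new}$--module, $V_{\Z\gamma}$ has length two and socle $\mathcal W^{(p)}_{new}$.
\end{itemize}
\end{prop}
\begin{proof}
The commutator formula gives $\Omega^{-1}Y(\Omega a,z)\Omega=Y(e^{-zQ}a,z)$. So $\Omega$ matches the submodules of $V_{\Z\gamma}$ over the two algebras. Assertion (2) and simplicity now follow from the same facts for $\mathcal W^{(p)}$ \cite{AM}. The $(-2)$--product defined by $Y(e^{-zQ}a,z)$ differs from the original one by terms of lower weight. So $C_2$--cofiniteness also follows from \cite{AM}.

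By \cite{ALM}, $\ell_{-1}=-Q$ extends to an action $\ell_{-1},\ell_0,\ell_1$ of $\mathfrak{sl}(2)$ by derivations of $\mathcal W^{(p)}$ which commute with its Virasoro operators $L_{st}(n)$. Since
$$\ell_0e^{z\ell_{-1}}=e^{z\ell_{-1}}(\ell_0+z\ell_{-1}),\qquad \ell_1e^{z\ell_{-1}}=e^{z\ell_{-1}}(\ell_1+2z\ell_0+z^2\ell_{-1}),$$
the operators $L_{st}(j)+\ell_j$ satisfy (\ref{mob}) for the fields $Y(e^{-zQ}a,z)$. The singular vector $Q^je^{-n\gamma}$ gets the weight $n^2p+np-2n+j$, which is at least $2$ for $n\ge1$. So the algebra is of CFT type and has no vectors of weight one. Being simple, it is self-dual.
\end{proof}

\begin{remark}
For $p>2$ the weight two space of $\mathcal W^{(p)}_{new}$ is spanned by a Virasoro vector with zero mode $D+Q$. So the extension in Theorem \ref{main} is really needed.
\end{remark}

\section{The category of $V$--modules and its finiteness}

From now on $V$ is as in Theorem \ref{main}, and $\cC$ is the category of finitely generated $V$--modules. In this section we identify $\cC$ with the category of modules over a finite-dimensional algebra.

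\subsection{Growth of modules}
Fix a finite set $A$ of homogeneous vectors of positive weight, killed by $L(1)$, which spans $V$ modulo $\C\vac+C_2(V)$. Let $h$ be the largest weight in $A$. By \cite{GN}, \cite{Li1}, $V$ is spanned by the vectors
\begin{equation}\label{span}
a^1_{-n_1}\cdots a^r_{-n_r}\vac,\qquad a^i\in A,\quad n_1>\cdots>n_r\ge1 .
\end{equation}
Hence $g_k=\dim V_{\le k^2}$ grows at most exponentially in $k$, and therefore
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\ g_{k+1}/g_{k-h}<\infty .
\end{equation}

The next lemma is a form of the spanning set theorem of \cite{Bu}.

\begin{lemma}\label{upper} Let $M\in\cC$. We have:
\begin{itemize}
\item[(1)] For each $k\ge1$, the span of all $a_{-n}M$ with $a\in A$, $n\ge k$, has finite codimension.
\item[(2)] If $M$ is graded, then every $M_{\le x}$ is finite-dimensional, and there is a constant $C$ such that $\dim M_{\le k^2}\le Cg_{k+1}$ for $k\gg0$.
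\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $M$ is generated by one vector $m$, homogeneous in case (2). Filter $M$ by the spans of the vectors $b^1_{n_1}\cdots b^r_{n_r}m$ with $\sum\wt b^i\le p$. On $\mathrm{gr}\,M$ the modes generate a commutative algebra $O$, and $b\mapsto Y(b,z)$ is an algebra homomorphism $V/C_2(V)\to O((z))$. Each $a\in A$ is nilpotent in $V/C_2(V)$, so each $a_n$ is nilpotent in $O$.

Thus $\mathrm{gr}\,M$ is spanned by monomials in commuting nilpotent operators $a_n$, $a\in A$, which vanish for $n\gg0$. Only finitely many non-zero ones have $n>-k$, or degree below a given bound. This proves (1) and the first part of (2).

For the decreasing filtration of \cite{Li1}, the associated graded space of $M$ is generated over that of $V$ by $M/C_2(M)$. This space is finite-dimensional by (1). Hence $\dim M_{\le n}\le C\dim V_{\le n+d}$ for some $C$ and $d$, which gives the rest of (2).
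\end{proof}

\begin{lemma}\label{lower}
Let $M\ne0$ be a graded module with all $M_{\le x}$ finite-dimensional. Then $\dim M_{\le k^2}\ge g_{k-h}$ for $k\gg0$.
\end{lemma}
\begin{proof}
Let $m\neq0$ be a vector of lowest degree $d$. For $a\in A$ and $j\ge0$ put
$$a\langle j\rangle=\Res_t\,t^j(1+t)^{\wt a}Y(a,t).$$
Since $a_im=0$ for $i\ge\wt a$, the commutator formula gives
\begin{equation}\label{ward}
Y(a\langle j\rangle v,1)m=\Res_z\,z^{\wt a}(z-1)^jY(a,z)\,Y(v,1)m
\end{equation}
in the completion of $M$. If $a_j$ lowers degrees by $e$, the operator on the right lowers them by at most $e+h$.

Let $0\ne v\in V_{\le n}$. The top component of $v$ pairs non-trivially with a vector (\ref{span}), in which $r\le\sqrt{2n}$. Taking adjoints, we get a product of $r$ modes $a_j$, $j\ge0$, which lowers degrees by at most $n$ and sends $v$ to $c\vac$ with $c\ne0$. The product of the corresponding operators $a\langle j\rangle$ also sends $v$ to $c\vac$, because the extra terms have negative weight.

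By (\ref{ward}), $Y(v,1)m$ has a non-zero component of degree at most $d+n+h\sqrt{2n}$. So $V_{\le n}$ embeds in $M_{\le \mathrm{Re}\,d+n+h\sqrt{2n}}$. Now take $n=(k-h)^2$.
\end{proof}

\subsection{Projective modules}

\begin{prop}\label{finite}
$\cC$ is a finite abelian category. Its simple and projective objects admit gradings.
\end{prop}
\begin{proof}
Suppose that a graded module $M\in\cC$ has a chain of graded submodules with $\ell$ non-zero quotients. The two lemmas give $\ell g_{k-h}\le Cg_{k+1}$ for $k\gg0$, so $\ell$ is bounded by (\ref{liminf}). A simple graded module which is bounded below is simple as a module. Hence $M$ has finite length $\ell(M)$.

Let $U_N$ be the universal module generated by a vector $u$ which is killed by all products of modes of total degree less than $-N$. It is graded, with $\deg u=0$. A module $M$ generated by $m$ is a quotient of the graded module generated by $m$ in $M[t^{\pm1}]$, where $a_n$ acts as $a_nt^{\deg a_n}$. By Lemma \ref{upper} it is a quotient of some $U_N$. So all objects of $\cC$ have finite length. The simple ones are gradable quotients of $U_0$, so there are finitely many of them.

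The kernel of $U_j\to U_{j-1}$ is generated by the lowest component $(U_j)_{-j}$. A functional $\xi$ on this component is a lowest vector of $U_j'$, and it defines a homomorphism $f_\xi:U_0\to U_j'$. The functional $\langle f_\xi(\cdot),u\rangle$ on $(U_0)_j$ determines $\xi$. Hence $\dim(U_j)_{-j}\le\dim(U_0)_j$, and
\begin{equation}\label{UN}
\ell(U_N)\le\ell(U_0)\dim(U_0)_{\le N}.
\end{equation}

Now let $M\in\cC$ have simple top $S$, graded with lowest degree $0$. Lift a lowest vector of $S$ to $m\in M$, and choose $N_0$ such that $m$ generates a quotient of $U_{N_0}$. Put $r=\dim S_{\le N-N_0}$. Applying to $m$ products of modes of degree at most $N-N_0$, we find $r$ vectors with linearly independent images in $S$. They define a homomorphism $U_N\to M^{r}$. It is onto the top $S^r$ by the density theorem, and so it is onto.

For $N=k^2\gg0$, (\ref{UN}) and the two lemmas give $\ell(M)g_{k-h}\le Cg_{k+1}$, where $C$ does not depend on $M$. So the modules with top $S$ have bounded length. One of maximal length has no non-split extension by a simple module, and is therefore a projective cover of $S$. It is a direct summand of some $U_N$, hence gradable.
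\end{proof}

\begin{prop}\label{lift}
Every projective object $P$ of $\cC$ has the structure of a M\"obius module, for which $P$ is the sum of the generalized eigenspaces of $L(0)$.
\end{prop}
\begin{proof}
Fix a grading on $P$. Adding $\eps$ times the right side of (\ref{mob}) to $Y(a,z)$ makes $P[\eps]/(\eps^2)$ a module, since this is an infinitesimal M\"obius change of coordinate. This extension of $P$ splits. So for each $x\in\mathfrak{sl}(2)$ there is an operator $X$ on $P$ with the commutators prescribed by (\ref{mob}).

The pairs $(x,X)$ form a finite-dimensional graded Lie algebra, which is an extension of $\mathfrak{sl}(2)$ by $\End_V(P)$. A graded Levi subalgebra gives a graded splitting. Then $L(0)$ preserves the finite-dimensional components of $P$.
\end{proof}

Let $G=SL(2)$. Let $T\subset B\subset G$ be the connected subgroups with Lie algebras $\C L(0)$ and $\C L(0)+\C L(-1)$. Fix a projective generator $P$ with a M\"obius structure. Then $G$ acts on the finite-dimensional algebra $E=\End_V(P)$, and $\Hom_V(P,-)$ identifies $\cC$ with the finite-dimensional right $E$--modules. So $G$ acts on $\cC$. The inverse functor $-\otimes_EP$ gives the following description of the equivariant objects.
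\begin{itemize}
\item $\cC^G$ is the category of finitely generated M\"obius modules.
\item $\cC^T$ consists of the graded modules $M\in\cC$ such that $\Hom_V(P,M)$ has degrees in $\frac12\Z$.
\item $\cC^B$ consists of the objects of $\cC^T$ with an operator $D$ of degree one satisfying (\ref{mob}) for $j=-1$.
\end{itemize}
Let $I\in\cC^G$ be the contragredient of the projective cover of $V$. It is $\Z$--graded and contains $V$ as a M\"obius submodule. It is the injective hull of $V$ both in $\cC$ and in $\cC^T$.

\section{Tensor structure and rigidity}

In this section we define the tensor product on $\cC$ and prove that $\cC$ is rigid.

\subsection{The tensor product}
We use the following result.

\begin{theorem}[\cite{Hu}, based on \cite{HLZ}]\label{huang}
The $C_1$--cofinite grading-restricted generalized modules of a M\"obius vertex algebra form a braided monoidal category. The product $X\boxtimes Y$ represents logarithmic intertwining operators. The associativity isomorphism identifies their products with their iterates, and the braiding is given by skew-symmetry.
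\end{theorem}

By Lemma \ref{upper} this category is $\cC^G$. Let $R$ be a finite-dimensional $G$--module. The intertwining operator
$$(a\otimes r,\ m)\mapsto Y(a,z)m\otimes e^{zL(-1)}r$$
identifies $(V\otimes R)\boxtimes M$ with $M\otimes R$. It has no monodromy, so $R\mapsto V\otimes R$ embeds $\mathrm{Rep}\,G$ in $\cC^G$ as a subcategory of transparent objects.

We can therefore de-equivariantize, as in \cite{AG}, \cite{Ne}. The category $\cC$ is equivalent to the category of finitely generated $\cO(G)$--modules in $\mathrm{Ind}\,\cC^G$: an object corresponds to the family of its twists by the elements of $G$. The product over $\cO(G)$ makes $\cC$ a braided monoidal category, with unit $V$ and right exact product $\otimes$. The action of $G$ and the forgetful functor $\cC^G\to\cC$ are braided monoidal.

Let $[X,-]$ be the right adjoint of $X\otimes-$. For $X,Y\in\cC^G$, the symmetries of intertwining operators and self-duality give $\Hom_{\cC^G}(X\boxtimes Y,V)\cong\Hom_{\cC^G}(Y,X')$. Taking $Y=P\otimes R$ for all $R$, we get
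\begin{equation}\label{dual}
[X,V]\cong X'\quad\text{in }\cC,\qquad X\in\cC^G .
\end{equation}

\subsection{Rigidity}
The following criterion will be used twice.

\begin{lemma}\label{PF}
Let $\mathcal B$ be a finite abelian category with a right exact braided monoidal structure and simple unit $\mathbb I$. Assume that:
\begin{itemize}
\item[(a)] for each simple $S$, the unit is a composition factor of some $S\otimes Y$;
\item[(b)] either $\otimes$ is exact, or each object is a quotient of some $[X,\mathbb I]$.
\end{itemize}
Then $\mathcal B$ is rigid.
\end{lemma}
\begin{proof}
Call $W$ large if every simple object occurs in $W$ and $\mathbb I$ occurs in every $S\otimes W$. By (a), each object is a direct summand of a large one. For large $W$ the matrix $N=([S\otimes W:S'])$ is irreducible. Let $Nd=\lambda d$ be its Frobenius--Perron eigenvector, normalized by $d(\mathbb I)=1$. If $f$ is a function on simple objects, pairing with the positive left eigenvector shows that
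\begin{equation}\label{max}
Nf\le\lambda f\ \text{ or }\ Nf\ge\lambda f\quad\Longrightarrow\quad Nf=\lambda f\ \text{ and }\ f=f(\mathbb I)\,d .
\end{equation}
Extend $d$ additively to all objects. Right exactness gives $d(Y\otimes W)\le\lambda d(Y)$.

Fix $X$, and fix $Z$ such that $Z\otimes-$ is exact. Let $J(Y)$ be the image of the canonical map
$$\rho_{Z,Y}:[X,Z]\otimes Y\to[X,Z\otimes Y].$$
The functor $J$ preserves monomorphisms and epimorphisms, so $d(J(Y))\ge\sum_S[Y:S]\,d(J(S))$. Also $J(Y\otimes W)$ is a quotient of $J(Y)\otimes W$. For $f(S)=d(J(S))$ we get
\begin{equation}\label{chain}
(Nf)(S)\le d(J(S\otimes W))\le d(J(S)\otimes W)\le\lambda f(S).
\end{equation}
By (\ref{max}) all these inequalities are equalities.

For $S=Z=\mathbb I$ this says that $d(Y\otimes W)=\lambda d(Y)$ when $Y=[X,\mathbb I]$. This equality passes to quotients of $Y$. So in both cases of (b) it holds for all $Y$. It follows that $-\otimes W$ is exact, and hence $\otimes$ is exact. Now $Z$ may be arbitrary, and (\ref{chain}) with $S=\mathbb I$ shows that $\rho_{Z,W}$ is a monomorphism.

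Finally put $f(S)=d([X,S])$. Since $[X,-]$ is left exact,
$$\lambda f(S)=d([X,S]\otimes W)\le d([X,S\otimes W])\le(Nf)(S).$$
By (\ref{max}) equality holds, so $\rho_{\mathbb I,W}$ is an isomorphism. Hence $\rho_{\mathbb I,Y}$ is an isomorphism for all $Y$, which means that $[X,\mathbb I]$ is dual to $X$.
\end{proof}

\begin{theorem}\label{rigid}
$\cC$ is a finite braided tensor category.
\end{theorem}
\begin{proof}
Each object is a quotient of some $P^n=[(P^n)',V]$, by (\ref{dual}). For a simple $S$, the $S$--isotypic component $X$ of the top of $P$ belongs to $\cC^G$. The non-zero map $X\otimes X'\to V$ gives a non-zero map $S\otimes X'\to V$. So Lemma \ref{PF} applies.
\end{proof}

\section{The vertex algebra $H$ and a vanishing theorem}

In this section we construct $H$. Let $\cT$ be the category of graded modules obtained from $\cC^T$ by allowing rational shifts, that is, by passing to finite covers of $T$. It is a rigid braided category.

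\subsection{A valuation on graded modules}
For real $t>0$, impose the relations $[X[j]]=t^j[X]$ on the real Grothendieck ring of $\cT$. We get a finite-dimensional commutative algebra, with a basis given by the simple objects up to shift. By rigidity, multiplication by the sum of the basis elements is a positive matrix. Its Frobenius--Perron eigenvector defines a character $d_t$, which is positive on non-zero objects.

The function $d_t(X)$ is semi-algebraic in $t$. So for $X\ne0$ we have $d_t(X)\sim ct^{\nu(X)}$ as $t\to0$, with $c>0$ and $\nu(X)\in\mathbb Q$. Put $\nu(0)=\infty$. Then $\nu(X)$ is the minimum of $\nu$ over the composition factors of $X$, and
$$\nu(X\otimes Y)=\nu(X)+\nu(Y),\qquad \nu(X[j])=\nu(X)+j,\qquad\nu(V)=0.$$

Call $X$ \emph{positive} if $\nu(X)>0$. Let $\cT_{\ge0}$ be the subcategory on which $\nu\ge0$, and let $\overline\cT$ be its Serre quotient by the positive objects. The category $\overline\cT$ has finitely many simple objects and enough projectives. It inherits an exact braided monoidal structure with simple unit.

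Let $Z$ be simple with $\nu(Z)=0$. Let $\widetilde Z$ be the largest subobject of its injective hull such that $\widetilde Z/Z$ is positive. By construction $\Hom(X,\widetilde Z)=\Ext^1(X,\widetilde Z)=0$ for positive $X$. Therefore
\begin{equation}\label{closed}
\Hom_\cT(Y,\widetilde Z)=\Hom_{\overline\cT}(Y,Z),\qquad Y\in\cT_{\ge0}.
\end{equation}
We define
$$H=\widetilde V\subset I .$$
In $\overline\cT$ the object $H$ is the unit. So by (\ref{closed}) it has a unique structure of a commutative associative algebra in $\cT$ with unit $V\subset H$.

\begin{prop}\label{Hva}
$H$ is a simple, $C_2$--cofinite, $\Z$--graded vertex algebra which contains $V$ as a graded subalgebra. As a $V$--module it has finite length and socle $V$.
\end{prop}
\begin{proof}
The subspace $H+DH\subset I$ is a graded submodule, and $(H+DH)/H$ is a quotient of the positive object $H[1]$. So $DH\subset H$, and $H\in\cC^B$. The multiplication is $B$--equivariant, because its derivative along $L(-1)$ lies in $\Hom_\cT((H\otimes H)[1],H)=0$.

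Let $\mathbf H\in\mathrm{Ind}\,\cC^G$ be the $\cO(G)$--module corresponding to $H$. It is a commutative algebra, and so it is a vertex algebra extending $V$ by the argument of \cite{HKL}, \cite{CMY}. That argument needs only Theorem \ref{huang}. Indeed, the multiplication gives an intertwining operator. Commutativity makes it skew-symmetric, with integral powers and no logarithms, and associativity then gives the Jacobi identity.

The algebra $\cO(G)$ is central in $\mathbf H$. The group $B$ acts on $\mathbf H$ by automorphisms covering the right translations of $G$. The ideal $\mathfrak j\subset\cO(G)$ of the subvariety $B$ is stable under this action and under $L(-1)$, $L(0)$. The equivariant structure of $H$ identifies $\mathbf H/\mathfrak j\mathbf H$ with $H\otimes\cO(B)$. Hence $H=(\mathbf H/\mathfrak j\mathbf H)^B$ is a graded vertex algebra, with the given $V$--action and derivation $D$.

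Since $H\subset I$, its socle is $V$. So each non-zero submodule contains $\vac$, and $H$ is simple. Lemma \ref{upper}(1) gives $C_2$--cofiniteness.
\end{proof}

\subsection{The vanishing theorem}
We need the following result.

\begin{theorem}[\cite{CSZ}]\label{csz}
An algebra in a finite tensor category which has no non-zero nilpotent ideal is a finite product of simple algebras. The modules over a simple commutative algebra in a finite braided tensor category form a finite tensor category.
\end{theorem}

\begin{lemma}\label{barT}
$\overline\cT$ is rigid.
\end{lemma}
\begin{proof}
We check condition (a) of Lemma \ref{PF}. Let $S$ be simple with $\nu(S)=0$. Put $Z_0=V$, and let $Z_{i+1}$ be a simple quotient of $S\otimes Z_i$ in $\overline\cT$. Some object $Z$ occurs twice in this sequence. So there is an epimorphism $W\otimes Z\to Z$ in $\overline\cT$, with $W=S^{\otimes k}$ and $k\ge1$.

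By (\ref{closed}) it lifts to a map $W\otimes\widetilde Z\to\widetilde Z$ whose iterates are all non-zero. Hence the image $J$ of $\bigoplus_{n\ge1}W^{\otimes n}$ in the algebra $\widetilde Z\otimes\widetilde Z^*$ is a non-unital algebra which is not nilpotent.

Adjoin a unit to $J$ and divide by the largest nilpotent ideal in $\cC$. This ideal is unique, hence graded. By Theorem \ref{csz} the quotient is a product of simple algebras. The image of $J$ is a non-zero ideal in it, so it has its own unit. This unit is unique, hence of degree zero. Thus $V$ is a composition factor of some $W^{\otimes n}$ with $n\ge1$.
\end{proof}

\begin{theorem}\label{vanishing}
If $X$ is positive, then $\Ext^n_\cT(X,H)=0$ for all $n\ge0$.
\end{theorem}
\begin{proof}
The algebra $H$ is simple in $\cC$, since its socle is $V$. By Theorem \ref{csz}, the category $\cA$ of $H$--modules in $\cT$ is rigid, with product $\otimes_H$ and simple unit $H$.

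First, $\Ext^1_\cA(N,H)=0$ for positive $N\in\cA$. Indeed, an extension of $N$ by $H$ has a retraction onto $H$ in $\cT$. Its failure to be $H$--linear is a map $H\otimes N\to H$, which must be zero.

Next let $M\in\cA$ be simple with $\nu(M)=0$. By Lemma \ref{barT} and (\ref{closed}), there is a non-zero map $M\otimes Y\to H$ with $Y\in\cT_{\ge0}$. It is $H$--linear, because $(H/V)\otimes M\otimes Y$ is positive. So it is a pairing $M\otimes_H(H\otimes Y)\to H$. It follows that the dual ${}^*M$ of $M$ in $\cA$, which is simple, is a quotient of $H\otimes Y$. Hence $\nu({}^*M)\ge0$, and for positive $N$
$$\Ext^1_\cA(N,M)=\Ext^1_\cA(N\otimes_H{}^*M,\,H)=0 .$$

After a shift, we see that $\Ext^1_\cA(N,M)=0$ for all simple $M,N$ with $\nu(N)>\nu(M)$. So the composition factors of the injective hull of $M$ have $\nu\le\nu(M)$. Consequently the minimal injective resolution of $H$ in $\cA$ has no positive composition factor. Since $H\otimes X$ is positive, $\Ext^n_\cT(X,H)=\Ext^n_\cA(H\otimes X,H)=0$.
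\end{proof}

\section{Realization of the derivation $D$}

In this section we find a vector $\omega\in H_2$ with $\omega_0=D$. We first construct, to first order in $\eps$, a $V$--module whose monodromy is a dilation. Throughout, $\eps^2=0$.

\subsection{Deformation of the vacuum trace}
Following \cite{Zhu}, consider the vertex algebra structure
$$Y_\lambda(a,t)=Y\big(e^{\lambda tL(0)}a,\ (e^{\lambda t}-1)/\lambda\big)$$
on $V[\lambda]$. Let $\mathbb S=\C[\lambda,G_4,G_6]$, with generators of degrees $1,4,6$, and let $\wp(t)\in\mathbb S((t))$ be the Weierstrass series. Let $\mathcal X$ be the quotient of $V\otimes\mathbb S$ by the $\mathbb S$--span of the elements
\begin{equation}\label{coinv}
\Res_tY_\lambda(a,t)b,\qquad\Res_t\wp(t)Y_\lambda(a,t)b\qquad(a,b\in V).
\end{equation}
The second element is $a_{-2}b$ plus an $\mathbb S$--combination of vectors of lower weight. So $\mathcal X$ is a finitely generated graded $\mathbb S$--module.

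Let $\sigma:\mathbb S\to\C[[q]]$ send $\lambda$ to $1$ and $G_4,G_6$ to the Eisenstein series of the lattice $2\pi i(\Z+\Z\tau)$. By Zhu's identities, which use only the grading, the trace
$$\mathcal Z(a)=\mathrm{Tr}_V\,a_{\wt a-1}\,q^{L(0)}$$
is a $\sigma$--linear map $\mathcal X\to\C[[q]]$. Define $\sigma_\eps$ like $\sigma$, but with $\lambda\mapsto1+\eps$.

\begin{lemma}\label{trace}
For some $m\ge0$, $\mathcal Z$ lifts to a $\sigma_\eps$--linear map $\mathcal Z_\eps:\mathcal X\to q^{-m}\C[[q]][\eps]$.
\end{lemma}
\begin{proof}
There is a homogeneous $s\ne0$ in $\mathbb S$ such that $\mathcal X[s^{-1}]$ is projective over $\mathbb S[s^{-1}]$. The two Eisenstein series are algebraically independent and $s$ is homogeneous, so $\sigma(s)\ne0$. Hence $\sigma_\eps$ extends to a map $\mathbb S[s^{-1}]\to\C((q))[\eps]$, and $\mathcal Z$ lifts by projectivity. The pole order is bounded because $\mathcal X$ is finitely generated.
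\end{proof}

Now fix $\lambda=1+\eps$. Since $\mathcal Z_\eps$ kills (\ref{coinv}), it is a conformal block for $Y_\lambda$ on the Tate curve $\mathcal E$ over $\C((q))$. Propagation of vacua holds for any chiral algebra (cf. \cite[Section 5]{Ga}). So $\mathcal Z_\eps$ extends to correlation functions $F(a^1,z_1;\dots;a^n,z_n)$. They are symmetric rational functions on $\mathcal E^n$, regular off the diagonals, and they are determined by
\begin{equation}\label{ope}
F(a,z)=\mathcal Z_\eps(a),\qquad F(a,z+t;b,z;\dots)=F(Y_\lambda(a,t)b,z;\dots).
\end{equation}
Put $w_i=e^{z_i}$ and let $f(a^1,w_1;\dots;a^n,w_n)$ be the coefficient of $q^0$ in $F$.

\begin{lemma}\label{corr} We have:
\begin{itemize}
\item[(1)] The functions $f$ lie in $\C[\eps][w_i^{\pm1},(w_i-w_j)^{-1}]$. They are symmetric, homogeneous of degree zero, and satisfy the second relation in (\ref{ope}).
\item[(2)] Their poles at $w_i=0$ have order at most $m$.
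\item[(3)] Modulo $\eps$, $f$ is the coefficient of $\vac$ in $Y(w_1^{L(0)}a^1,w_1)\cdots Y(w_n^{L(0)}a^n,w_n)\vac$.
\end{itemize}
\end{lemma}
\begin{proof}
As a function of $z_1$, $F$ is determined by its polar parts and its constant term at $z_2$. This gives Zhu's recursion: $F$ is a combination of $(n-1)$--point functions, and the coefficients which involve $z_1$ are the Weierstrass functions $P_k(z_1-z_i)$. The constant term in $q$ of $P_k(z_1-z_i)$ is rational in $w_1/w_i$, with a pole only at $1$. For $j\ge1$, its coefficient of $q^j$ is a Laurent polynomial in $w_1/w_i$ with exponents between $-j$ and $j$.

By induction all $F$ have order at least $-m$ in $q$, and (1) and (2) follow. Modulo $\eps$, $F$ is the $n$--point trace function of $V$, which obeys the same recursion. Its constant term in $q$ is the trace over $V_0$, which gives (3).
\end{proof}

\subsection{Logarithmic cocycles}
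We consider fields $Y(a,x)$ which may be polynomial in $\log x$. We call them an \emph{action} of $V$ if $Y(\vac,x)=\mathrm{Id}$ and, for $k$ large depending on $a$ and $b$,
\begin{equation}\label{action}
\begin{gathered}
(x_1-x_2)^k[Y(a,x_1),Y(b,x_2)]=0,\\
\big((x_1-x_2)^kY(a,x_1)Y(b,x_2)\big)\big|_{x_1=x_2+t}=t^k\,Y(Y(a,t)b,x_2).
\end{gathered}
\end{equation}
An action without logarithms is a module.

Let $X\in\cT$. A \emph{cocycle of degree $r$} with values in $X$ is a family of maps $K(a,x):V\to X((x))[\log x]$, linear in $a$, such that $Y+K$ is an action on $X\oplus V$. We require the coefficient of $x^n(\log x)^j$ to have degree $\wt a+n+r$. These conditions are linear in $K$. Cocycles without logarithms, modulo the coboundaries $[\Xi,Y(a,x)]$ with $\Xi:V\to X$ linear of degree $r$, form $\Ext^1_\cT(V[r],X)$.

The relations (\ref{action}) are invariant under translation of $x$. So if $X\in\cC^B$, then
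$$(\partial K)(a,x)=[D,K(a,x)]-\tfrac{d}{dx}K(a,x)$$
is a cocycle of degree $r+1$. Note that $\partial$ sends $g(x)Y(a,x)$ to $-g'(x)Y(a,x)$.

\begin{prop}\label{cocycle}
There is a cocycle of degree zero with values in $I$ of the form
$$K_0(a,x)=\kappa_0(a,x)-\log x\ Y\big((xD+L(0))a,x\big),$$
where $\kappa_0$ has no logarithms.
\end{prop}
\begin{proof}
Let $\mathfrak F$ be the free associative $\C[\eps]$--algebra on symbols $a(n)$, linear in $a\in V$, and put $\Phi(a,w)=\sum_na(n)w^{-n}$. Expanding the functions of Lemma \ref{corr} in the domain $|w_1|>\dots>|w_n|$, we get a functional $f:\mathfrak F\to\C[\eps]$. Put
$$N=\mathfrak F/\{u\mid f(\mathfrak Fu)=0\}.$$
By Lemma \ref{corr}(1) and (2), $N$ is $\Z$--graded and the $\Phi(a,w)$ are mutually local fields on $N$. They satisfy $\Phi(a,we^t)\Phi(b,w)=\Phi(Y_\lambda(a,t)b,w)$ after the pole is cleared. In other words, $N$ is a $\phi$--coordinated module for $Y_\lambda$ in the sense of \cite{Li2}.

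The substitution $x=w^\lambda=w(1+\eps\log w)$ and the definition of $Y_\lambda$ show that
$$Y_N(a,x)=\Phi\big((\lambda x)^{-L(0)}a,\ x^{1/\lambda}\big)$$
is an action of $V$. Its logarithmic term is $-\eps\log x\,Y_N((xD+L(0))a,x)$.

By Lemma \ref{corr}(3) and the irreducibility of $V$, there is a surjection $N\to V$ whose kernel $N_0$ is the kernel of $\eps$. Thus $N_0$ is a graded $V$--module, and $\eps$ embeds $V$ in $N_0$. The modules $N/\eps N$ and $\eps N$ are cyclic, so $N_0\in\cC$. Extend the inclusion $V\subset I$ to a graded homomorphism $N_0\to I$, and push $N$ out along it. A graded linear splitting now gives $K_0$.
\end{proof}

\begin{theorem}\label{noether}
There is $\omega\in H_2$ such that $\omega_0=D$ on $H$.
\end{theorem}
\begin{proof}
The cocycle $K_1=\partial K_0$ has degree one, and
$$K_1(a,x)=\kappa_1(a,x)+\log x\ Y(Da,x),$$
where $\kappa_1$ has no logarithms. Modulo $H$ it defines a class in
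$$\Ext^1_\cT(V[1],I/H)=\Ext^2_\cT(V[1],H).$$
This group is zero by Theorem \ref{vanishing}. After subtracting a coboundary, we may assume that $K_1$ takes values in $H$.

Then $\partial K_1$ is a cocycle of degree two, without logarithms, with values in $H$. Since $\Ext^1_\cT(V[2],H)=0$, there is $\Xi:V\to H$ of degree two with
$$(\partial\kappa_1)(a,x)-x^{-1}Y(Da,x)=\Xi\,Y(a,x)-Y(a,x)\,\Xi .$$
Apply this to $\vac$ and multiply by $e^{-xD}$. By skew-symmetry in $H$ we get
$$-\tfrac{d}{dx}\big(e^{-xD}\kappa_1(a,x)\vac\big)-x^{-1}Da=e^{-xD}\,\Xi\,e^{xD}a-Y(\Xi\vac,-x)a .$$
Taking residues gives $-Da=(\Xi\vac)_0a$. So $\omega=-\Xi\vac$ satisfies $\omega_0=D$ on $V$.

The derivation $\omega_0-D$ of $H$ kills $V$, and so it is a morphism $H[1]\to H$ in $\cT$. It vanishes because $H[1]$ is positive.
\end{proof}

\section{The conformal vector of $H$}

The grading of $H$ is bounded below, but it may have negative weights. So $\omega$ need not be a Virasoro vector. In this section we correct both $\omega$ and the grading.

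\subsection{A functional on $H$}
We have $C_2(H)\ne H$. Otherwise, by induction on the weight, $H$ would be spanned by Zhu's elements $a\circ b$. But their zero modes kill the lowest component of $H$, while that of $\vac$ does not.

Fix a character $\varphi$ of the finite-dimensional algebra $H/C_2(H)$, and regard it as an element of the graded dual $H'$. It is supported on $H_0$. For all $a\in H$,
\begin{equation}\label{phi}
\varphi\circ a_{-1}=\varphi(a)\varphi,\qquad\varphi\circ a_n=0\quad(n\le-2).
\end{equation}
A derivation of $H/C_2(H)$ has image in the nilradical. So $\varphi\circ\delta=0$ for each derivation $\delta$ of $H$, and in particular $\varphi\circ a_0=0$. The operator $\omega_1$ differs from the grading operator by a derivation, so also $\varphi\circ\omega_1=0$.

Fix $N\ge0$. For $f=\sum a^kz^k\in H_{\le N}[z^{\pm1}]$ write $Y(f,z)=\sum z^kY(a^k,z)$, and put
$$\Lambda=\{f\in H_{\le N}[z^{\pm1}]\mid\varphi\circ Y(f,z)\in H'[[z^{-1}]]\}.$$
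Give $z$ degree $-1$. Then $\Lambda$ is a graded $\C[z^{-1}]$--module, and it contains $H_{\le N}$ by (\ref{phi}).

\begin{lemma}\label{lattice}
The degrees of $\Lambda$ are bounded below. Equivalently, the powers of $z$ which occur in $\Lambda$ are bounded above.
\end{lemma}
\begin{proof}
Setting $z=1$ identifies the components of $\Lambda$ with an increasing chain of subspaces of the finite-dimensional space $H_{\le N}$. An element of their intersection gives $f$ with $\varphi\circ Y(f,z)=0$. By locality, $\varphi$ then kills the submodule generated by the coefficients of $Y(f,z)\vac=e^{zD}f$. Since $H$ is irreducible, $f=0$.
\end{proof}

Let $\mathfrak r=\{b\in H_1\mid\varphi\circ b_1=0\}$. This is the radical of the symmetric form $\varphi(a_1b)$ on $H_1$. It is stable under $\omega_1$ and under $a_0$ for $a\in H_1$.

\begin{lemma}\label{radical} For $b\in\mathfrak r$ we have:
\begin{itemize}
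\item[(1)] $b_0$ is nilpotent on each $H_n$.
\item[(2)] $\varphi(\omega_2b)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\varphi\circ Y((b_1+zb_0)f,z)=-\varphi\circ Y(f,z)b_1$, so $b_1+zb_0$ preserves $\Lambda$. For $a\in H_{\le N}$, the coefficient of $z^k$ in $(b_1+zb_0)^ka$ is $b_0^ka$. Now (1) follows from Lemma \ref{lattice}.

Choose $N\ge h$ such that $H_{\le N}$ generates $H$. The operators $c_0$, $c\in\mathfrak r$, form a Lie algebra $\mathfrak n$ normalized by $\omega_1$. By (1) and Engel's theorem, the subspaces $H_{<n}\oplus\mathfrak n^jH_n$ form a chain $0=F_0\subset\dots\subset F_r=H_{\le N}$ with
$$b_jF_i\subset F_{i-1}\quad(j\ge0),\qquad\omega_jF_i\subset F_i\quad(j\ge1).$$
Define
$$W=\{\psi\in H'\mid\psi\circ Y(a,z)\in z^{2i}H'[[z^{-1}]]\ \text{ for all }i\text{ and all }a\in F_i\}.$$
Then $\varphi\in W$, and $\dim W<\infty$ by Lemma \ref{upper}(1). We have
\begin{align*}
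[b_2,Y(a,z)]&=Y\big((b_2+2zb_1+z^2b_0)a,z\big),\\
[\omega_{-1},Y(a,z)]&=z^{-1}\tfrac{d}{dz}Y(a,z)+\sum_{j\ge1}(-1)^jz^{-1-j}Y(\omega_ja,z).
\end{align*}
So $W$ is stable under composition with $b_2$ and with $\omega_{-1}$. Hence $\Gamma=[b_2,\omega_{-1}]$ has trace zero on $W$.

The same formulas show that $\mathrm{ad}\,\Gamma$ maps the modes of $F_i$ into the span of the modes of $F_{i-1}$. So it is locally nilpotent on the algebra generated by the modes of $H_{\le N}$. Next,
$$\Gamma=[b_0,\omega_1]+2(b_1\omega)_0+(b_2\omega)_{-1},$$
which gives $\varphi\circ\Gamma=\varphi(b_2\omega)\varphi$. Since $H$ is irreducible, $\varphi$ generates $H'$ under this algebra. Therefore $\varphi(b_2\omega)$ is the only eigenvalue of $\Gamma$ on $H'$. The trace on $W$ forces it to be zero. By skew-symmetry $\varphi(\omega_2b)=-\varphi(b_2\omega)$, which proves (2).
\end{proof}

\subsection{The main theorem and its consequences}

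\begin{theorem}\label{virasoro}
$H$ has a conformal vector for which it is a self-dual vertex operator algebra of CFT type, with weights in $\frac12\Z_{\ge0}$.
\end{theorem}
\begin{proof}
The functional $\varphi\circ\omega_2$ is supported on $H_1$ and vanishes on $\mathfrak r$. So it equals $2\varphi\circ J_1$ for some $J\in H_1$. Replacing $\omega$ by $\omega+DJ$, we may assume that
$$\omega_0=D,\qquad\varphi\circ\omega_1=\varphi\circ\omega_2=0 .$$
Put $y=z^{-1}$ and $\nabla=\frac{d}{dy}+2y^{-1}\omega_1+\omega_2$. The commutator formula for $\omega_2$ gives
$$\varphi\circ Y(\nabla f,z)=\tfrac{d}{dy}\big(\varphi\circ Y(f,z)\big)-\varphi\circ Y(f,z)\,\omega_2 .$$
So $\nabla$ preserves $\Lambda$. It has degree $-1$, and hence is locally nilpotent by Lemma \ref{lattice}. Since $[\nabla,y]=1$, we get $\Lambda=\bigoplus_{k\ge0}y^k\,\mathrm{Ker}_\Lambda\nabla$. The operator $\theta=y\nabla$ acts on the $k$--th summand by $k$.

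The operator $\theta$ preserves $H_{\le N}[y]\subset\Lambda$ and induces $2\omega_1$ on its quotient $H_{\le N}$. Thus $2\omega_1$ is diagonalizable, with eigenvalues in $\Z_{\ge0}$. The kernel of $\theta$ in $H_{\le N}[y]$ maps onto the kernel of $\omega_1$, and it embeds in $\Lambda/y\Lambda$. By (\ref{phi}), the image of $H_{\le N}[y]$ in $\Lambda/y\Lambda$ is one-dimensional. As $N$ is arbitrary, $\omega_1$ defines a vertex algebra grading
$$H=\bigoplus_{n\in\frac12\Z_{\ge0}}H_{(n)},\qquad H_{(0)}=\C\vac .$$
Its components are finite-dimensional because $H$ is $C_2$--cofinite.

Replace $\omega$ by its component in $H_{(2)}$. This changes neither $\omega_0$ nor $\omega_1$, and it preserves the relation $\varphi\circ\omega_2=0$. Now $\omega_0\omega=D\omega$, $\omega_1\omega=2\omega$, $\omega_3\omega\in\C\vac$, and $\omega_n\omega=0$ for $n\ge4$. Skew-symmetry gives $\omega_2\omega=0$. So $\omega$ is a conformal vector. Finally, $\varphi\circ\omega_2=0$ implies $\omega_2H_{(1)}=0$. Since $H$ is simple, it is self-dual.
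\end{proof}

Theorem \ref{main} follows from Proposition \ref{Hva} and Theorem \ref{virasoro}. It shows that a $C_2$--cofinite M\"obius vertex algebra of our class can lack a conformal vector only if it is logarithmic.

\begin{cor}
Let $V$ be as in Theorem \ref{main}, and assume that $V$ has no conformal vector. Then there is a non-split extension $0\to V\to M\to S\to0$ of graded $V$--modules with $S$ irreducible. In particular, $V$ is not rational.
\end{cor}
\begin{proof}
We have $H\ne V$. Let $S$ be a simple graded submodule of $H/V$, and let $M\subset H$ be its preimage. The socle of $M$ is $V$.
\end{proof}

\begin{remark}
The unit of $H$ embeds $H/V$ in the $H$--module $H\otimes(H/V)\in\cA$, which need not be local. So $V$ is the kernel of a $V$--homomorphism $H\to H\otimes(H/V)$. This map plays the role of the screening operator $\widetilde Q_{new}$ for a general $V$.
\end{remark}

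\begin{thebibliography}{99}
\bibitem{ALM} D. Adamovi\'c, X. Lin, A. Milas, ADE subalgebras of the triplet vertex algebra $\mathcal W(p)$: $A$-series, Commun. Contemp. Math. 15 (2013).
\bibitem{AM} D. Adamovi\'c, A. Milas, On the triplet vertex algebra $\mathcal W(p)$, Adv. Math. 217 (2008).
\bibitem{AW} D. Adamovi\'c, Q. Wang, A duality between vertex superalgebras $L_{-3/2}(\mathfrak{osp}(1|2))$ and $\mathcal V^{(2)}$ and generalizations to logarithmic vertex algebras, arXiv:2109.06475.
\bibitem{AG} S. Arkhipov, D. Gaitsgory, Another realization of the category of modules over the small quantum group, Adv. Math. 173 (2003).
\bibitem{BDL} D. Buchholz, S. Doplicher, R. Longo, On Noether's theorem in quantum field theory, Ann. Physics 170 (1986).
\bibitem{Bu} G. Buhl, A spanning set for VOA modules, arXiv:math/0111296.
\bibitem{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, Simple algebras and exact module categories, arXiv:2501.06629.
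\bibitem{CLR} T. Creutzig, S. Lentner, M. Rupert, An algebraic theory for logarithmic Kazhdan--Lusztig correspondences, preprint (2023).
\bibitem{CMY} T. Creutzig, R. McRae, J. Yang, Direct limit completions of vertex tensor categories, Commun. Contemp. Math. 24 (2022).
\bibitem{FL} B. Feigin, S. Lentner, Vertex algebras with big centre and a Kazhdan--Lusztig correspondence, Adv. Math. (2024).
\bibitem{GN} M. Gaberdiel, A. Neitzke, Rationality, quasirationality and finite $W$-algebras, Comm. Math. Phys. 238 (2003).
\bibitem{Ga} D. Gaitsgory, Notes on 2D conformal field theory and string theory, arXiv:math/9811061.
\bibitem{Hu} Y.-Z. Huang, $C_1$-cofiniteness and vertex algebraic tensor categories, preprint (2025).
\bibitem{HKL} Y.-Z. Huang, A. Kirillov Jr., J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, Comm. Math. Phys. 337 (2015).
\bibitem{HLZ} Y.-Z. Huang, J. Lepowsky, L. Zhang, Logarithmic tensor category theory, I--VIII, preprints (2010--2011).
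\bibitem{Ko} S. K\"oster, Absence of stress energy tensor in CFT$_2$ models, arXiv:math-ph/0303053.
\bibitem{Li1} H. Li, Abelianizing vertex algebras, arXiv:math/0409140.
\bibitem{Li2} H. Li, $\phi$-coordinated quasi-modules for quantum vertex algebras, Comm. Math. Phys. 308 (2011).
\bibitem{McR} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.
\bibitem{Mi} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004).
\bibitem{Ne} C. Negron, Log-modular quantum groups at even roots of unity and the quantum Frobenius I, Comm. Math. Phys. 382 (2021).
\bibitem{WY} H. Wang, J. Yang, Equivalence between rationality and modular invariance under $C_2$-cofiniteness, arXiv:2610.36565.
\bibitem{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).
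\bibitem{ZC} Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, preprint, arXiv:2612.50767.
\end{thebibliography}

\end{document}
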